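\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The $L^1$ Endpoint for Modulated Ergodic Hilbert Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a bounded sequence with cancellation at each single scale. We show that
\[ \sum_{n=1}^\infty \frac{a(n)}{n}\,T^nf \]
converges almost everywhere for $f\in L\log\log L$, and that this Orlicz class is exact whenever the initial segments of $a$ recur with linear gaps. It is therefore exact for the Thue--Morse and Rudin--Shapiro sequences and for $e^{2\pi i\sqrt2n^2}$. No primitive automatic sequence solves Rosenblatt's problem on convergence in $L^1$.

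We also give a necessary and sufficient condition on a damping factor for such a series to converge on $L^1$. Under a packing condition on the self-correlations of $a$, we prove convergence on $L^1$ for every Markov operator. Ramanujan's $\tau$ function and almost every completely multiplicative function give new solutions of Rosenblatt's problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the modulated one-sided ergodic Hilbert transform and its maximal truncation,
\[
\HH_af:=\sum_{n=1}^\infty\frac{a(n)}nT^nf,\qquad
\HH_a^*f:=\sup_{N}\Bigl|\sum_{n=1}^N\frac{a(n)}nT^nf\Bigr| ,
\]
for $f$ in or near $L^1$. A \emph{weight} is a complex sequence with $|a(n)|\le1$. A \emph{system} $(X,m,T)$ is an invertible measure-preserving transformation of a $\sigma$-finite space, and $T^nf=f\circ T^n$. Put
\[
I_j:=(2^{j-1},2^j]\cap\Z,\qquad \mu_j:=\sum_{n\in I_j}\frac{a(n)}n\delta_n,\qquad
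\tilde\mu_j(x):=\overline{\mu_j(-x)},\qquad j\geq 0.
\]

The two-sided ergodic Hilbert transform converges on $L^1$, by Cotlar \cite{Cot}, but the one-sided transform can diverge even for functions of mean zero \cite{Hal}. Rosenblatt \cite{Ro} asked for coefficients with $\sum|c_n|=\infty$ such that $\sum_{n\ge1}c_nT^nf$ converges a.e.\ for every system and every $f\in L^1$. The first examples are due to Demeter \cite{De} and Cuny \cite{Cu}. Krause, Lacey and Wierdl \cite{KLW} showed that oscillating and random weights give solutions $c_n=a(n)/n$. Their general theorem has two hypotheses:
\begin{align}
|\mu_j*\tilde\mu_j(x)|&\lesssim2^{-(1+\epsilon)j}, && x\ne0,\label{e:diag}\\
\|\mu_{j'}*\tilde\mu_j\|_\infty&\lesssim2^{-\epsilon j-j'}, && j+C\le j'.\label{e:off}
\end{align}
The first involves a single scale, and it suffices on $L^p$ for $p>1$. The second compares different scales. It is natural to ask whether convergence on $L^1$ really depends on such a comparison and, if so, how much is lost without it. We answer both questions, starting from a weak form of \eqref{e:diag}.

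\begin{definition}
A function $b\in\ell^1(\Z)$ is \emph{$k$-diffuse} if $\sum_{x\in J}|b(x)|\le2^k$ for every interval $J$ of $2^k$ integers. A sequence $a$ is \emph{dispersive} if, for some $0<\epsilon\le1$,
\begin{equation}\label{e:D}
\|\mu_j*b\|_2^2\lesssim2^{-\epsilon(j-k)}\|b\|_1,\qquad 0\le k\le j,\quad b\text{ $k$-diffuse}.
\end{equation}
\end{definition}

Both \eqref{e:diag} and square-root cancellation in the sums $\sum_{n\leq N} a(n)e^{2\pi in\theta}$, uniformly in $\theta$, imply \eqref{e:D}; see \S4. The obstruction to convergence on $L^1$ is the following property.

\begin{definition}\label{d:rec}
A weight $a$ is \emph{recurrent} if $\sum_{n\in I_j}|a(n)|^2\gtrsim2^j$ for all large $j$, and there is an integer $C_a$ with this property. For every $K\ge1$, every interval of $C_aK$ positive integers contains a point $x$ such that, for some unimodular $\zeta_x$,
\begin{equation}\label{e:rec}
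\operatorname{Re}\bigl(\zeta_x\,a(n)\,\overline{a(x+n)}\bigr)\ge\tfrac12|a(n)|^2,\qquad1\le n\le K.
\end{equation}
\end{definition}

Here is our main result. A Young function is a convex increasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$; we allow $\Phi(t)=t$.

\begin{theorem}\label{t:main}
Let $a$ be a dispersive weight.
\begin{enumerate}
\item In every system,
\begin{equation}\label{e:modular}
m\{\HH_a^*f>\lambda\}\lesssim\int\frac{|f|}\lambda\log\log\Bigl(10+\frac{|f|}\lambda\Bigr)\,dm,\qquad\lambda>0,
\end{equation}
and $\HH_af$ converges a.e.\ whenever $\int|f|\log\log(10+|f|)\,dm<\infty$.
\item Suppose that $a$ is also recurrent, and let $\Phi$ be a Young function with
\[ \liminf_{t\to\infty}\frac{\Phi(t)}{t\log\log t}=0. \]
Then every aperiodic probability system carries a function $f$ such that $\int\Phi(|f|)\,dm<\infty$ and $\HH_a^*f=\infty$ on a set of positive measure.
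\end{enumerate}
\end{theorem}

The reason for (2) is simple. A point mass leaves a tail $a(n)/n$. Recurrence lets us place masses of many different sizes so that all their tails carry the same pattern of signs. The tails then add up as they would for the positive kernel $1/n$.

Call an automatic sequence \emph{primitive} if it is a letter-by-letter image of a fixed point of a primitive substitution of constant length.

\begin{cor}\label{c:auto}
Let $a$ be an automatic weight. Either $\HH_af$ diverges for some function on a finite rotation, or conclusion {\rm(1)} of Theorem \ref{t:main} holds. In the second case, if $a$ is primitive and not identically zero, then conclusion {\rm(2)} holds too.

Both conclusions hold for the Thue--Morse sequence, the Rudin--Shapiro sequence, and $e^{2\pi i\alpha n^2}$ with $\alpha$ badly approximable.
\end{cor}

Thus even optimal cancellation in exponential sums does not give convergence on $L^1$. There are two ways to recover it. The first is to limit recurrence. For $j<j'$ let
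\[
\eta_{j,j'}:=\sum_{J\text{ dyadic},\ |J|=2^j}|J|\,\max_J|\mu_{j'}*\tilde\mu_j| .
\]
Up to constants, this is the average, over windows of length $2^j$ in the block $I_{j'}$, of the best correlation between $a$ on that window and $a$ on $I_j$. We ask for the packing condition
\begin{equation}\label{e:O}
\sup_{j'}\sum_{j<j'}\eta_{j,j'}<\infty .
\end{equation}
It is much weaker than \eqref{e:off}. The second way is to make the blocks small. A sequence $w_j\in[0,1]$ is \emph{thin} if there is a constant $A$ with
\begin{equation}\label{e:S}
\#\{k\ge0:\ w_{k+1}+\dots+w_{k+t}>A\}\le A\,2^t,\qquad t\ge1 .
\end{equation}
A non-increasing sequence is thin exactly when $w_j=O(1/\log j)$.

By a \emph{Markov operator} we mean a positive operator $P$ on $L^1$ of a standard probability space with $P1=1$ and $\int Pf=\int f$.

\begin{theorem}\label{t:L1}
Let $a$ be a dispersive weight. Suppose that \eqref{e:O} holds, or that $\|\mu_j\|_1\le w_j$ for a thin sequence $(w_j)$. Then in every system $\HH_a^*$ is of weak type $(1,1)$, and $\HH_af$ converges a.e.\ for all $f\in L^1$. The same is true with any Markov operator in place of $T$.
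\end{theorem}

Thinness cannot be weakened.

\begin{theorem}\label{t:iff}
Let $a$ be a dispersive and recurrent weight, let $w_j\in[0,1]$, and put $a_w(n)=w_ja(n)$ for $n\in I_j$. Then $\HH_{a_w}f$ converges a.e.\ for every system and every $f\in L^1$ if and only if $(w_j)$ is thin.
\end{theorem}

These criteria give the following solutions of Rosenblatt's problem.

\begin{theorem}\label{t:ex}
The series $\HH_af$ converges a.e.\ for every system and every $f\in L^1$ in each of these cases.
\begin{enumerate}
\item $a(n)=\tau(n)n^{-11/2}$, where $\tau$ is Ramanujan's function.
\item Almost surely, when $a$ is completely multiplicative and its values at the primes are independent and uniform on the unit circle.
\item Almost surely, when the $a(n)$ are independent, mean zero and bounded by $1$.
\item $a(n)=e^{2\pi ip(n)}$, where $p$ is an admissible Hardy field function in the sense of \cite{KLW}, such as $n^c$ with $c>1$ not an integer.
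\end{enumerate}
In cases {\rm(2)--(4)} convergence holds for every Markov operator as well.
\end{theorem}

For systems, (3) and (4) are results of \cite{KLW}. There the random case needs a separate argument, because \eqref{e:off} fails.

Several ideas below come from earlier work. The $TT^*$ method for weak type bounds is that of Fefferman and Christ \cite{Ch}. The grouping of intervals by density, followed by the Rademacher--Menshov inequality, is from \cite{KLW}. The splitting that produces $L\log\log L$ is in the spirit of Seeger, Tao and Wright \cite{STW}. To reach Markov operators we replace the Calder\'on--Zygmund decomposition by the filling scheme of Chacon and Ornstein \cite{CO}. Partial balayage has been used in a similar role by Spector and Stockdale \cite{SS}. The lower bound exploits the logarithmic failure of the triangle inequality in $L^{1,\infty}$, which goes back to Stein and Weiss \cite{SW}.

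Automatic weights for ergodic \emph{averages} were studied by Eisner and Konieczny \cite{EK}, and weighted one-sided series in $L^2$ by Darwiche and Schneider \cite{DS}. Brokering Pinilla and Krause \cite{BK} use self-similar weights, with logarithmic Fourier decay, to make averages diverge. Weak type bounds at $L^1$ were recently shown to fail for the quadratic Carleson operator \cite{FKL} and for the bilinear Hilbert transform \cite{AG}.

\begin{remark}
We do not obtain a condition that is necessary and sufficient for every dispersive weight. We cannot verify \eqref{e:D} for the M\"obius function. Nor do our results extend the known range for $L^1$ convergence of averages along sparse sequences, for which see \cite{BCK}.
\end{remark}

The maximal inequalities are proved in \S2 and the divergence results in \S3. The examples are treated in \S4.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $a$ and on the constants in the hypotheses. Set
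\[
\mu_j^*b:=\max_N|(\mu_j\one_{[1,N]})*b|,\qquad
\Psi(t):=\begin{cases}t^2,&0\le t\le1,\\2t-1,&t\ge1.\end{cases}
\]
The function $\Psi$ is convex, and $\Psi(u+v)\lesssim u+v^2$.

\section{The Maximal Theory}

\subsection{The Filling Scheme}
Let $P$ be a Markov operator. Its two-sided stationary Markov chain is a system $(\tilde X,\tilde m,T)$ extending the underlying space, with
\[ P^nf=E\,T^nf,\qquad n\ge0, \]
where $E$ is conditional expectation onto the time-zero coordinate. We treat systems at the same time by taking $\tilde X=X$, $P=T$ and $E$ the identity.

For $g$ on $\tilde X$, put $g_x(i)=g(T^{-i}x)$. Along orbits, the operator $\sum_n\mu(n)T^n$ acts as $g_x\mapsto\mu*g_x$, and we write it as $\mu*g$. Each estimate on $\Z$ in this section passes to $\tilde X$ by Calder\'on's transference principle \cite{Cal}, provided its hypotheses hold along almost every orbit. To see this, keep finitely many scales and restrict $g_x$ to $[-2L,2L]$, which preserves the hypotheses. Then integrate in $x$, divide by $L$ and let $L\to\infty$.

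A family $(b_k)_{k\ge0}$ of functions on $\Z$ is \emph{packed} if
\begin{equation}\label{e:P}
\sum_{k\le r}\sum_{x\in J}|b_k(x)|\le2^r\qquad\text{for all $r\ge0$ and all intervals $J$ with $|J|=2^r$.}
\end{equation}
In particular each $b_k$ is then $k$-diffuse.

\begin{lemma}\label{l:fill}
Let $f\ge0$ be integrable, and let $a$ be any sequence with $\sup_j\|\mu_j\|_1<\infty$. There are a set $\Omega\subset X$, functions $r_j\ge0$ on $X$ and functions $b_k\ge0$ on $\tilde X$ with these properties.
\begin{enumerate}
\item $m(\Omega)+\sum_j\|r_j\|_1+\sum_k\|b_k\|_1\lesssim\|f\|_1$.
\item The family $(b_k/2)$ is packed along almost every orbit.
\item Off $\Omega$ we have $\sum_{n=0}^NP^nf\le N+1$ for all $N$, and, for $N\in I_j$,
\[
\Bigl|\sum_{n\in I_j,\ n\le N}\frac{a(n)}n\Bigl(P^nf-E\,T^n\sum_{k\le j}b_k\Bigr)\Bigr|\le r_j .
\]
\item If $P=T$, then $\sum_kb_k\le f$.
\end{enumerate}
\end{lemma}

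\begin{proof}
Put $e_0=\min(f,1)$ and $h_0=f-e_0$. For $i\ge1$ put
\[
e_i=\min\bigl(Ph_{i-1},\ 1-e_0-\dots-e_{i-1}\bigr),\qquad h_i=Ph_{i-1}-e_i .
\]
These functions are nonnegative, $\sum_ie_i\le1$, and by induction
\begin{equation}\label{e:fill}
P^nf=h_n+\sum_{i\le n}P^{n-i}e_i .
\end{equation}
Integration gives $\sum_i\|e_i\|_1\le\|f\|_1$. Let $\Omega=\{\sum_ie_i=1\}$. Then $m(\Omega)\le\|f\|_1$, and every $h_n$ vanishes off $\Omega$. Define
\[
b_0=e_0,\qquad b_k=\sum_{i\in I_{k-1}}T^{-i}e_i\quad(k\ge1),\qquad
r_j=\sum_{n\in I_j}\frac{|a(n)|}n\sum_{i\in I_j,\ i\le n}P^{n-i}e_i .
\]
Since $\|r_j\|_1\le\|\mu_j\|_1\sum_{i\in I_j}\|e_i\|_1$, we have (1). If $|J|=2^r$, then
\[
\sum_{k\le r}\sum_{l\in J}T^{-l}b_k=\sum_{0\le i\le2^{r-1}}\sum_{l\in J}T^{-l-i}e_i
\le\sum_{l'\in J+[0,2^{r-1}]}T^{-l'}\sum_ie_i\le2\cdot2^r ,
\]
which is (2). Off $\Omega$, \eqref{e:fill} gives $\sum_{n\le N}P^nf\le\sum_{l=0}^NP^l\sum_ie_i\le N+1$. For $n\in I_j$, the terms of \eqref{e:fill} with $i\le2^{j-1}$ add up to $E\,T^n\sum_{k\le j}b_k$, and the remaining terms are accounted for by $r_j$. This is (3). For (4), apply $T^{-n}$ to \eqref{e:fill} and let $n\to\infty$.
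\end{proof}

The principal estimate is the following.

\begin{lemma}\label{l:core}
Assume the hypotheses of Theorem \ref{t:L1}. For a packed family $(b_k)$, let
\[
S^*:=\sup_{l}\Bigl|\sum_{j\le l}\sum_{k\le j}\mu_j*b_k\Bigr|,\qquad B:=\sum_k\|b_k\|_1 .
\]
Then $\sum_{y\in\Z}\Psi(S^*(y))\lesssim B$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:L1}, assuming Lemma \ref{l:core}]
We may take $f\ge0$. Apply Lemma \ref{l:fill}, and form $S^*$ on $\tilde X$ from the resulting $b_k$. Off $\Omega$, any part of a single block $I_j$ contributes at most $2^{1-j}(2^j+1)\le4$ to the series. Hence
\[
\HH_a^*f\le4+\sum_jr_j+E\,S^*\qquad\text{off }\Omega .
\]
By Jensen's inequality and the transferred form of Lemma \ref{l:core},
\[ \int\Psi(E\,S^*)\,dm\le\int\Psi(S^*)\,d\tilde m\lesssim\|f\|_1 . \]
So $m\{\HH_a^*f>6\}\lesssim\|f\|_1$, and the weak type bound follows by homogeneity.

If $f\in L^1\cap L^\infty$, then $\sum_j\|\mu_j^*f\|_2<\infty$ by \eqref{e:bounded} below. Therefore $\sum_jE\,\mu_j^*f<\infty$ a.e., and the series converges. Such functions are dense in $L^1$, which completes the proof.
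\end{proof}

\subsection{Proof of Lemma \ref{l:core}}
It is enough to show that
\begin{equation}\label{e:uv}
S^*\le u+v,\qquad\|u\|_1+\|v\|_2^2\lesssim B .
\end{equation}
We may assume that only finitely many scales occur and that the $b_k$ are finitely supported.

\emph{The thin case.} Put $q=\lceil4/\epsilon\rceil$. Let $\ell_k$ be the least $t$ with $w_{k+1}+\dots+w_{k+t}>qA$, or $\infty$ if there is none. Suppose $\ell_k=t<\infty$. Cutting $(k,k+t]$ into $q$ pieces, we find $k'\in[k,k+t)$ with $w_{k'+1}+\dots+w_{k'+\lceil t/q\rceil}>A$. By \eqref{e:S},
\[ \#\{k:\ell_k=t\}\le tA2^{\lceil t/q\rceil}\lesssim t2^{\epsilon t/4}. \]
Hence $\sum_k2^{-\epsilon\ell_k/2}<\infty$. Let $u$ be the sum of $|\mu_j*b_k|$ over $k\le j\le k+\ell_k$, and let $v$ be the sum over $j>k+\ell_k$. Then $\|u\|_1\le(qA+2)B$, and \eqref{e:D} gives $\|v\|_2\lesssim\sum_k2^{-\epsilon\ell_k/2}B^{1/2}\lesssim B^{1/2}$.

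\smallskip
\emph{The case \eqref{e:O}.} Fix the gap $s=j-k\ge0$. For a dyadic interval $I$ of length $2^j\ge2^s$, put
\[
b_I=b_{j-s}\one_I,\qquad\phi_I=\mu_j*b_I,\qquad d_I=\|b_I\|_1/|I|\le1 .
\]
Then $|\phi_I|\le2d_I$ and $\|\phi_I\|_1\le\|b_I\|_1$. The function $\phi_I$ is supported in the interval $I^*$ of length $2|I|$ that has the same left endpoint as $I$. Also $\sum_I\|b_I\|_1\le B$.

If $d_I>2^{-\epsilon s/2}$, then \eqref{e:D} gives
\[
\|\phi_I\|_1\le|I^*|^{1/2}\|\phi_I\|_2\lesssim2^{-\epsilon s/2}d_I^{-1/2}\|b_I\|_1\le2^{-\epsilon s/4}\|b_I\|_1 .
\]
These terms are summable over $s$, and we put them into $u$. Every other $I$ with $b_I\neq0$ belongs to one of the families
\[
\II=\II_{s,t}=\{I:2^{-t-1}<d_I\le2^{-t}\},\qquad t\ge0,\quad t+1>\epsilon s/2 .
\]
We will show that
\begin{equation}\label{e:st}
\sup_l\Bigl|\sum_{I\in\II,\ |I|\le2^l}\phi_I\Bigr|\le u_{s,t}+v_{s,t},\qquad
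\begin{aligned}\|u_{s,t}\|_1&\lesssim2^{-t}B,\\ \|v_{s,t}\|_2&\lesssim(t+1)2^{-t/2}B^{1/2}.\end{aligned}
\end{equation}
Each $t$ occurs with $O(t+1)$ values of $s$, so \eqref{e:uv} follows.

We first prove an orthogonality estimate. Fix $I'\in\II$ of length $2^{j'}$. At most three intervals $I$ of the same length have $\langle\phi_I,\phi_{I'}\rangle\ne0$, and for these $|\langle\phi_I,\phi_{I'}\rangle|\le2^{1-t}\|b_{I'}\|_1$. For $j<j'$,
\begin{align*}
\sum_{I\in\II,\ |I|=2^j}|\langle\phi_I,\phi_{I'}\rangle|
&\le\sum_{x'}|b_{I'}(x')|\sum_{|I|=2^j}2^{-t}|I|\max_{x\in I}|\mu_{j'}*\tilde\mu_j(x-x')|\\
&\le2^{1-t}\eta_{j,j'}\|b_{I'}\|_1 .
\end{align*}
By \eqref{e:O}, every subfamily $\II'\subset\II$ therefore satisfies
\begin{equation}\label{e:bessel}
\Bigl\|\sum_{I\in\II'}\phi_I\Bigr\|_2^2\lesssim2^{-t}\sum_{I\in\II'}\|b_I\|_1 .
\end{equation}

Next we arrange $\II$ into generations. Write $I\prec I'$ if $|I|<|I'|$ and $I^*$ meets $(I')^*$. Let $g(I)$ be the largest $n$ for which there is a chain $I\prec I^{(1)}\prec\dots\prec I^{(n)}$ in $\II$. Thus $I\prec I'$ implies $g(I)>g(I')$.

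Let $\hat I$ be $I^*$ extended by $2|I|$ on each side, and put $\mathcal N=\sum_{I\in\II}\one_{\hat I}$. Lengths at least double along a chain, so $I\subset\hat I^{(i)}$ for each $i$. Hence $\mathcal N>g(I)$ on $I$. Since $|I|<2^{t+1}\|b_I\|_1$, condition \eqref{e:P} gives, for each $I'\in\II$,
\[
\sum_{I\in\II:\ |I|\le|I'|,\ \hat I\cap\hat I'\ne\emptyset}|I|\lesssim2^t|I'| .
\]
It follows that $\|\mathcal N\|_2^2\lesssim2^t\sum_{I'\in\II}|I'|\lesssim4^tB$. Let $u_{s,t}$ be the sum of $|\phi_I|$ over those $I\in\II$ with $g(I)\ge4^t$. Then
\[
\|u_{s,t}\|_1\le2^{-t}\sum_{g(I)\ge4^t}|I|\le2^{-t}\sum_{y:\ \mathcal N(y)\ge4^t}\mathcal N(y)
\le8^{-t}\|\mathcal N\|_2^2\lesssim2^{-t}B .
\]

For $0\le n<4^t$ put $\beta_n=\sum_{g(I)=n}\phi_I$. Fix $y$ and $l$. Among the intervals with $y\in I^*$, each one of length at most $2^l$ has a larger generation than each one of length greater than $2^l$. So the remaining part of the sum in \eqref{e:st} equals $\sum_{n_0\le n<4^t}\beta_n(y)$ for some $n_0=n_0(y,l)$. We take $v_{s,t}=\max_{n_0}|\sum_{n\ge n_0}\beta_n|$. By \eqref{e:bessel} and Lemma \ref{l:RM}, it satisfies the bound in \eqref{e:st}. \qed

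\subsection{The Orlicz Estimate}
With Ramanujan's function in mind, we prove Theorem \ref{t:main}(1) for sequences that need not be bounded. We assume only that
\begin{equation}\label{e:D'}
\|\mu_j*b\|_2^2\lesssim(j+1)^C2^{-\epsilon(j-k)}\|b\|_1,\qquad0\le k\le j,\quad b\text{ $k$-diffuse}.
\end{equation}

\begin{proposition}\label{p:orlicz}
If $\sup_j\|\mu_j\|_1<\infty$ and \eqref{e:D'} holds, then so does conclusion {\rm(1)} of Theorem \ref{t:main}. If moreover $\|\mu_j\|_1\lesssim1/\log(j+2)$, then in every system $\HH_a^*$ is of weak type $(1,1)$ and $\HH_af$ converges a.e.\ for all $f\in L^1$.
\end{proposition}

\begin{proof}
We may take $f\ge0$ and $\lambda=1$. By Lemma \ref{l:fill} with $P=T$,
\[
\HH_a^*f\le\sum_jr_j+\sum_k\sum_{j\ge k}\mu_j^*b_k\qquad\text{off }\Omega .
\]
Write $b_k=b_k'+b_k''$, where $b_k'=b_k\one_{\{f\le2^{\epsilon k/2}\}}$. Since $b_k\le f$, we have $b_k'\le2^{\epsilon k/2}$. By \eqref{e:bounded},
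\[
\sum_k\sum_{j\ge k}\|\mu_j^*b_k'\|_2\lesssim\|f\|_1^{1/2}\sum_k\sum_{j\ge k}(j+1)^{C+1}2^{-\epsilon j/2+\epsilon k/4}\lesssim\|f\|_1^{1/2}.
\]
Let $L_k=\lceil C_1\log(k+2)\rceil$. If $C_1$ is large enough, Lemma \ref{l:block} gives
\[
\sum_k\sum_{j>k+L_k}\|\mu_j^*b_k''\|_2\lesssim\|f\|_1^{1/2}\sum_k(k+1)^{C+1}2^{-\epsilon L_k/4}\lesssim\|f\|_1^{1/2}.
\]
The terms that remain have total $L^1$ norm at most
\begin{equation}\label{e:near}
\sum_k\|b_k''\|_1\sum_{j=k}^{k+L_k}\|\mu_j\|_1 .
\end{equation}
The inner sum is $O(\log(k+2))$. On the support of $b_k''$ we have $\log(k+2)\lesssim\log\log(10+f)$, and $\sum_kb_k''\le f$. So \eqref{e:near} is $\lesssim\int f\log\log(10+f)\,dm$, and Chebyshev's inequality gives \eqref{e:modular}. If $\|\mu_j\|_1\lesssim1/\log(j+2)$, the inner sum is $O(1)$, and we obtain the weak type bound instead.

The series converges for $f\in L^1\cap L^\infty$, by \eqref{e:bounded}. For general $f$, apply the maximal inequality to $f\one_{\{|f|>M\}}$ and let $M\to\infty$.
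\end{proof}

\subsection{Two Lemmas}

\begin{lemma}\label{l:block}
Under \eqref{e:D'}, for $k\le j$ and $k$-diffuse $b$ we have
\[ \|\mu_j^*b\|_2^2\lesssim(j+1)^{C+2}2^{-\epsilon(j-k)}\|b\|_1 . \]
In particular, for every $b\in\ell^1$,
\begin{equation}\label{e:bounded}
\|\mu_j^*b\|_2^2\lesssim(j+1)^{C+2}2^{-\epsilon j}\|b\|_\infty\|b\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $|\theta|\le\frac12$, the Fourier transform of $\one_{I_j\cap[1,N]}$ is at most $\min(2^j,|\theta|^{-1})$, uniformly in $N$. Hence
\[
\mu_j^*b\le\int_{-1/2}^{1/2}\min(2^j,|\theta|^{-1})\,\bigl|\mu_j*\bigl(e(-\theta\,\cdot)b\bigr)\bigr|\,d\theta .
\]
Modulation preserves diffuseness, so Minkowski's inequality gives the first claim. For the second, note that $b/\|b\|_\infty$ is $0$-diffuse.
\end{proof}

The second lemma is the Rademacher--Menshov inequality.

\begin{lemma}\label{l:RM}
Suppose that $\|\sum_{n\in J}\beta_n\|_2^2\le\sum_{n\in J}\omega_n$ for every interval $J\subset[0,4^t)$. Then
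\[ \Bigl\|\max_{n_0}\Bigl|\sum_{n_0\le n<4^t}\beta_n\Bigr|\Bigr\|_2\le(2t+1)\Bigl(\sum_n\omega_n\Bigr)^{1/2}. \]
\end{lemma}

\begin{proof}
The interval $[n_0,4^t)$ is a disjoint union of dyadic intervals of distinct lengths. For each of the $2t+1$ lengths, the square function over dyadic intervals of that length has norm at most $(\sum_n\omega_n)^{1/2}$.
\end{proof}

\section{Recurrent Weights}

Throughout this section $a$ is dispersive and recurrent, and $w_j\in[0,1]$. Fix $j_0$ such that $\sum_{n\in I_j}|a(n)|^2\gtrsim2^j$ for $j\ge j_0$. Both divergence results come from one construction.

\begin{lemma}\label{l:lower}
There are constants $c,W_0>0$, depending only on $a$, with the following property. Let $\rho\ge1$ be an integer, let $\KK$ be a set of $R=2^\rho$ integers $k\ge j_0$, and suppose that
\[
W:=\frac1R\sum_{k\in\KK}(w_{k+1}+\dots+w_{k+\rho})\ge W_0 .
\]
Then every aperiodic probability system carries a function $g$ with
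\[
\|g\|_1\le1,\qquad\|g\|_\infty\le2^{1+\max\KK},\qquad m\{\HH_{a_w}^*g\ge cW\}\ge c .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}(2), assuming Lemma \ref{l:lower}]
Choose $t_i\to\infty$ with $\Phi(t_i)/t_i=o(\log\log t_i)$. Let $\rho_i$ be the largest integer such that $R_i=2^{\rho_i}$ satisfies $2^{2R_i+1}\le t_i$. Then $\rho_i$ is comparable to $\log\log t_i$. Apply the lemma with $w\equiv1$ and $\KK=(R_i,2R_i]\cap\Z$, so that $W=\rho_i$. Call the resulting function $g_i$.

We have $|g_i|\le t_i$, and $\Phi(t)/t$ is non-decreasing. So for $\lambda\ge1$,
\[ \int\Phi(|g_i|/\lambda)\,dm\le\frac{\Phi(t_i)}{\lambda t_i}. \]
Thus $g_i/\rho_i\to0$ in the Luxemburg norm of $L^\Phi$, while $m\{\HH_a^*(g_i/\rho_i)\ge c\}\ge c$.

Banach's principle \cite{Ga} says that a maximal operator of this kind, if finite a.e.\ for every element of a Banach space, is continuous in measure at $0$. Hence $\HH_a^*f=\infty$ on a set of positive measure for some $f\in L^\Phi$. A small multiple of $f$ has $\int\Phi(|f|)\,dm<\infty$.
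\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}, assuming Lemma \ref{l:lower}]
The weight $a_w$ is dispersive and its $j$th block has $\ell^1$ norm at most $w_j$. If $(w_j)$ is thin, Theorem \ref{t:L1} applies.

Suppose that it is not thin. For each $A\ge j_0+1$ there is then a $\rho$ such that more than $A2^\rho$ integers $k$ satisfy $w_{k+1}+\dots+w_{k+\rho}>A$. We can choose $2^\rho$ of them with $k\ge j_0$. So the lemma applies with $W$ arbitrarily large, and Banach's principle in $L^1$ gives divergence.
\end{proof}

\subsection{Proof of Lemma \ref{l:lower}}
We first work on $\Z$. Put $l=\rho+\max\KK$ and $N=2C_a2^l$. For $k\in\KK$, divide $[1,N]$ into intervals of length $2C_a2^{k+\rho}$. From the first half of each, choose a point $x$ that satisfies \eqref{e:rec} with $K=2^{k+\rho}$. Call the set of chosen points $X_k$. It is $2^{k+\rho}$-separated, and $X_k+[1,2^{k+\rho}]\subset[1,N]$. Define
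\[
f_k=2^k\sum_{x\in X_k}\zeta_x\delta_x,\qquad f=\sum_{k\in\KK}f_k .
\]
Then $\|f_k\|_1=N/(2C_aR)$. Hence $\|f\|_1\le N$, and also $\|f\|_\infty\le2^{1+\max\KK}$. Split
\[
\sum_{j\le l}w_j\mu_j*f=\sum_{k\in\KK}\sum_{j\le k+\rho}w_j\mu_j*f_k+\sum_{k\in\KK}\sum_{k+\rho<j\le l}w_j\mu_j*f_k=:F_1+F_2 .
\]

The function $Rf_k$ is $(k+\rho)$-diffuse and has $\ell^1$ norm at most $N$. By \eqref{e:D},
\begin{equation}\label{e:far}
\|F_2\|_2\lesssim\sum_{k\in\KK}R^{-1}\sum_{s\ge1}2^{-\epsilon s/2}N^{1/2}\lesssim N^{1/2}.
\end{equation}

By \eqref{e:rec}, every term of $\overline{a(y)}F_1(y)$ has nonnegative real part. Keeping only the terms with $j>k$, we get $|F_1|\ge G/2$, where
\[
G(y)=\sum_{k\in\KK}\sum_{x\in X_k}\sum_{s=1}^\rho w_{k+s}\,2^k\,\frac{|a(y-x)|^2}{y-x}\,\one_{I_{k+s}}(y-x).
\]
This function is supported in $[1,N]$. To each triple $(k,x,s)$ attach the interval $J=x+[1,2^{k+s}]$ and the number $\omega_J=w_{k+s}2^{-s}$. Then $G\le2\sum_J\omega_J\one_J$. Since $\sum_{n\in I_{k+s}}|a(n)|^2/n\gtrsim1$,
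\begin{equation}\label{e:first}
\|G\|_1\gtrsim\sum_J\omega_J|J|=\sum_{k\in\KK}|X_k|\,2^k\sum_{s=1}^\rho w_{k+s}=\frac{NW}{2C_a}.
\end{equation}

Now fix one of these intervals $J'$, of length $2^r$. For given $k$ and $s$ with $k+s\le r$, at most $1+2^{r+1-k-\rho}$ points of $X_k$ give an interval that meets $J'$. Therefore
\[
\sum_{|J|\le|J'|,\ J\cap J'\ne\emptyset}\omega_J|J|
\le\sum_{k+s\le r}w_{k+s}2^k\bigl(1+2^{r+1-k-\rho}\bigr)\lesssim2^r(1+W).
\]
Taking $W_0\ge1$, we conclude that
\begin{equation}\label{e:second}
\|G\|_2^2\lesssim W\sum_{J'}\omega_{J'}|J'|\lesssim NW^2 .
\end{equation}
By \eqref{e:first}, \eqref{e:second} and the Paley--Zygmund inequality, $G\ge c_1W$ at $c_1N$ or more points of $[1,N]$, for some $c_1>0$. By \eqref{e:far}, $|F_2|>c_1W/4$ at only $O(N/W^2)$ points. So if $W_0$ is large,
\begin{equation}\label{e:big}
\#\Bigl\{y\in[1,N]:\Bigl|\sum_{j\le l}w_j\mu_j*f(y)\Bigr|\ge\frac{c_1W}4\Bigr\}\ge\frac{c_1N}2 .
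\end{equation}

Finally, Rokhlin's lemma gives a set $Y$ with $\frac1{4N}\le m(Y)\le\frac1{2N}$ such that the sets $T^{-y}Y$, $-N<y\le N$, are disjoint. Let $g=f(y)$ on $T^{-y}Y$, and $g=0$ elsewhere. Since $2^l\le N$, for $1\le y\le N$ the partial sum of $\HH_{a_w}g$ up to $2^l$ equals $\sum_{j\le l}w_j\mu_j*f(y)$ on $T^{-y}Y$. The lemma follows from \eqref{e:big}. \qed

\section{Specializing to Automatic, Arithmetic and Random Weights}

We begin with two sufficient conditions for dispersion. A $k$-diffuse function is bounded by $2^k$, so Plancherel's theorem gives
\begin{equation}\label{e:planch}
\|\mu_j*b\|_2^2\le2^k\|\widehat{\mu_j}\|_\infty^2\|b\|_1 .
\end{equation}
Thus $\|\widehat{\mu_j}\|_\infty\lesssim2^{-j/2}$ implies \eqref{e:D}. Next, if $k\le j$, a $k$-diffuse function has mass $O(2^j)$ on any interval of length $2^{j+1}$. For a weight that satisfies \eqref{e:diag}, expanding the square therefore gives
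\[
\|\mu_j*b\|_2^2\le\sum_{x,x'}|b(x)||b(x')||\mu_j*\tilde\mu_j(x-x')|\lesssim(2^{k-j}+2^{-\epsilon j})\|b\|_1 .
\]
So \eqref{e:diag} also implies \eqref{e:D}.

\subsection{Automatic Sequences and Quadratic Phases}
Let $a$ be $q$-automatic, indexed by $n\ge0$. This means that the set $\mathcal A$ of all sequences $n\mapsto a(q^in+r)$, with $i\ge0$ and $0\le r<q^i$, is finite. Say that $a$ is \emph{orthogonal to periodic sequences} if its product with each periodic sequence has Ces\`aro mean zero.

Byszewski, Konieczny and M\"ullner \cite{BKM} proved that an automatic sequence with this property has Gowers norms that decay like a negative power of $N$. The $U^2$ case gives
\begin{equation}\label{e:BKM}
\sup_\theta\Bigl|\sum_{n<N}a(n)e(n\theta)\Bigr|\lesssim N^{1-\delta}\qquad\text{for some }0<\delta\le\tfrac12 .
\end{equation}

\begin{lemma}\label{l:auto}
An automatic weight that is orthogonal to periodic sequences is dispersive.
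\end{lemma}

\begin{proof}
Every member of $\mathcal A$ is automatic and orthogonal to periodic sequences, so all of them satisfy \eqref{e:BKM} with a common $\delta$. Let $b$ be $k$-diffuse, and put $L=2^k$. By summation by parts, it suffices to show that
\begin{equation}\label{e:autogoal}
\|(a\one_{[0,N)})*b\|_2^2\lesssim N^2(L/N)^{2\delta}\|b\|_1,\qquad N\ge L .
\end{equation}
(The case $k=j$ of \eqref{e:D} holds for every weight.)

Let $Q$ be the power of $q$ with $L/q<Q\le L$, and put $N_1=\lfloor N/Q\rfloor$. The part of $a$ on $[QN_1,N)$ gives a convolution that is bounded by $L$ and has $\ell^1$ norm at most $L\|b\|_1$. Its squared $\ell^2$ norm is at most $L^2\|b\|_1$, which is acceptable.

For the rest, write $y=Qy_1+y_0$ with $0\le y_0<Q$. Then
\[
(a\one_{[0,QN_1)})*b(y)=\sum_{\gamma\in\mathcal A}\sum_{n<N_1}\gamma(n)\,\beta_{\gamma,y_0}(y_1-n),
\]
where
\[
\beta_{\gamma,y_0}(z)=\sum_{0\le r<Q:\ a(Q\,\cdot+r)=\gamma}b(Qz+y_0-r).
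\]
We have $|\beta_{\gamma,y_0}|\le L$ and $\|\beta_{\gamma,y_0}\|_1\le\|b\|_1$. Apply Plancherel's theorem in $y_1$, use \eqref{e:BKM}, and sum over $y_0$. The squared $\ell^2$ norm is $\lesssim QLN_1^{2-2\delta}\|b\|_1$, which gives \eqref{e:autogoal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:auto}]
Suppose the series converges for all functions on all finite rotations. Then $\sum a(n)e(n\theta)/n$ converges for every rational $\theta$. By Kronecker's lemma, $a$ is orthogonal to periodic sequences. So Lemma \ref{l:auto} and Theorem \ref{t:main}(1) apply.

Suppose also that $a$ is non-zero and comes from a fixed point of a primitive substitution $\sigma$ of length $q$. Choose $r$ such that $\sigma^r$ of each letter contains every letter. Then $\sigma^{r+i}$ of each letter contains the prefix of length $q^i$ of the fixed point. Hence every interval of $2q^{r+i}$ positive integers contains an $x$ with $a(x+n)=a(n)$ for $0\le n<q^i$. Some non-zero value of $a$ also occurs with bounded gaps. So $a$ is recurrent, and Theorem \ref{t:main}(2) applies. The Thue--Morse and Rudin--Shapiro sequences are primitive, and it is classical that they are orthogonal to periodic sequences.

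Now let $a(n)=e(\alpha n^2)$ with $\alpha$ badly approximable. Hardy and Littlewood \cite{HL} proved that $\sum_{n\le N}e(\alpha n^2+\theta n)=O(\sqrt N)$, uniformly in $\theta$. So $a$ is dispersive, by summation by parts and \eqref{e:planch}. Since $2\alpha$ is badly approximable too, there is a $C_a$ such that every interval of $C_aK$ integers contains an $x$ with $2\alpha x$ within $1/(6K)$ of an integer. With $\zeta_x=e(\alpha x^2)$, the left side of \eqref{e:rec} equals $\cos(4\pi\alpha xn)\ge\frac12$. So $a$ is recurrent.
\end{proof}

\subsection{Ramanujan's Function and Hardy Fields}
\begin{proof}[Proof of Theorem \ref{t:ex}, cases {\rm(1)} and {\rm(4)}]
Let $a(n)=\tau(n)n^{-11/2}$. Wilton \cite{Wi} proved that $|\sum_{n\le N}\tau(n)e(n\theta)|\lesssim N^6\log N$ for $N\geq2$, uniformly in $\theta$. Hence $\|\widehat{\mu_j}\|_\infty\lesssim(j+1)2^{-j/2}$, and \eqref{e:D'} follows from \eqref{e:planch}. Elliott, Moreno and Shahidi \cite{EMS} proved that $\sum_{n\le N}|a(n)|\lesssim N(\log N)^{-1/18}$. Hence $\|\mu_j\|_1\lesssim(j+1)^{-1/18}$, and Proposition \ref{p:orlicz} gives case (1). The coefficients are not absolutely summable, since $|a(p)|\le2$ by Deligne's bound and $\sum_pa(p)^2/p=\infty$ by Rankin--Selberg theory.

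For admissible Hardy field phases, \eqref{e:diag} and \eqref{e:off} are verified in \cite[\S3]{KLW}. Every weight has $\eta_{j,j'}\lesssim1$, and \eqref{e:off} gives $\eta_{j,j'}\lesssim2^{-\epsilon j}$ for $j'\ge j+C$. So \eqref{e:O} holds, and Theorem \ref{t:L1} gives case (4).
\end{proof}

\subsection{Random Weights}
\begin{proof}[Proof of Theorem \ref{t:ex}, cases {\rm(2)} and {\rm(3)}]
We show that \eqref{e:diag} and \eqref{e:O} hold almost surely. For $j\le j'$ and $u\ge1$, put
\[
\Gamma(u)=2^{j'}\mu_{j'}*\tilde\mu_j(u)=\sum_{n\in I_j}\gamma(n,u)\,a(n+u)\overline{a(n)} ,
\]
where the coefficients $\gamma(n,u)$ are deterministic and $O(2^{-j})$. In the multiplicative case we extend $a$ to the positive rationals, where its values form an orthonormal family.

We claim that
\begin{equation}\label{e:fourth}
\E|\Gamma(u)|^4\lesssim2^{-3j/2},\qquad1\le u\le2^{4j}.
\end{equation}
In the independent case, $\Gamma(u)$ splits into two sums of independent mean-zero terms, according to the parity of $\lfloor n/u\rfloor$. This gives the better bound $2^{-2j}$. In the multiplicative case we must count the solutions in $I_j$ of
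\[ \Bigl(1+\frac u{n_1}\Bigr)\Bigl(1+\frac u{n_2}\Bigr)=\Bigl(1+\frac u{n_3}\Bigr)\Bigl(1+\frac u{n_4}\Bigr). \]
With $p=n_3+n_4+u$ and $q=n_3n_4$, the equation becomes $(pn_1-q)(pn_2-q)=q(pu+q)$. The right side is positive and of size $2^{O(j)}$. By the divisor bound there are $O(2^{j/2})$ solutions for each $(n_3,n_4)$, and \eqref{e:fourth} follows.

Take $j'=j$. By \eqref{e:fourth}, the probability that $|\Gamma(u)|>2^{-j/16}$ for some $1\le u\le2^j$ is $O(2^{-j/4})$. The Borel--Cantelli lemma and symmetry in $u$ give \eqref{e:diag}.

Now take $j<j'$. The function $\mu_{j'}*\tilde\mu_j$ is supported in $[1,2^{j'}]$, so H\"older's inequality gives
\begin{equation}\label{e:eta4}
\eta_{j,j'}^4\lesssim2^{j-j'}\sum_{u=1}^{2^{j'}}|\Gamma(u)|^4 .
\end{equation}
For $j'\le4j$, we get $\E\eta_{j,j'}^4\lesssim2^{-j/2}$ from \eqref{e:fourth}.

For $j'>4j$, expand the fourth power in \eqref{e:eta4}. Each quadruple $(n_1,\dots,n_4)\in I_j^4$ gives a sum over $u$ of
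\[ Y_u=a(n_1+u)\,a(n_2+u)\,\overline{a(n_3+u)\,a(n_4+u)} , \]
with deterministic coefficients of size $O(2^{-4j})$, times a factor of modulus at most $1$ that does not depend on $u$. The $O(4^j)$ quadruples in which no entry occurs exactly once contribute $O(2^{-j})$ to \eqref{e:eta4}.

For any other quadruple, each $Y_u$ is orthogonal to all but at most four of the $Y_{u'}$. In the independent case this holds because some factor occurs only once in $Y_u$. In the multiplicative case it holds because $(u+n_1)(u+n_2)/((u+n_3)(u+n_4))$ is a non-constant rational function of degree at most two. So the sum over $u$ has $L^2$ norm $O(2^{-4j+j'/2})$. It follows that $\eta_{j,j'}^4\lesssim2^{-j}+Z_{j,j'}$, where $Z_{j,j'}\ge0$ and $\E Z_{j,j'}\lesssim2^{j-j'/2}$.

Combining the two ranges of $j'$, we obtain
\[
\E\sup_{j'>j}\eta_{j,j'}^4\lesssim j2^{-j/2}+2^{-j}+\sum_{j'>4j}2^{j-j'/2}\lesssim(j+1)2^{-j/2}.
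\]
Hence $\E\sum_j\sup_{j'>j}\eta_{j,j'}<\infty$, and \eqref{e:O} holds almost surely. Theorem \ref{t:L1} completes the proof.
\end{proof}

\end{document}
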